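\documentclass{article}
\usepackage[totalwidth=13.0cm,totalheight=20.0cm]{geometry}
\usepackage{latexsym,amsthm,amsmath,amssymb,url}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sat}{{\rm sat}}
\newcommand{\asat}{{\rm asat}}
\newcommand{\MrSAA}{\textsc{Max-$r(n)$-Sat-AA}}
\newcommand{\MLAA}{\textsc{MaxLin2-AA}}

\begin{document}

\title{MaxSat Above Average: Closing the Gap at $\log\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In {\sc MaxSat-AA}, the input is a CNF formula $F$ on $n$ variables and a parameter $k$, and the question is whether some assignment satisfies at least $k$ more clauses than a random assignment does on average. In \MrSAA{}, clauses have at most $r(n)$ literals. Crowston, Gutin, Jones, Raman and Saurabh placed this problem in XP for $r(n)\le\log\log n-\log\log\log n$, showed that membership in XP for $r(n)\ge\log\log n+\omega(1)$ would contradict the exponential time hypothesis (ETH), and asked for the gap to be closed.

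We close it. Unconditionally, the problem is in XP for $r(n)\le\log\log n+O(1)$ and is fixed-parameter tractable for $r(n)\le\log\log n-\omega(1)$. Both statements follow from a deterministic algorithm with running time $2^{K+o(K)}|F|^{O(1)}$, where $K=k2^r$ and $r$ is the largest clause size. The previous exponent was $kr2^r$. Along the way we solve \MLAA{} in time $4^{k+o(k)}$ times a polynomial and give it a kernel with $O(k)$ variables, improving the bounds $2^{O(k\log k)}$ and $O(k^2\log k)$.

Extending either range of $r(n)$ would give subexponential parameterized algorithms for {\sc Max-$d$-Sat-AA} for all fixed $d$. This would refute ETH, and to our knowledge it does not follow from the recently announced refutations of ETH. Whether such an extension exists is left open.
\end{abstract}

\section{Introduction}

A uniformly random truth assignment satisfies a clause with $r$ literals with probability $1-2^{-r}$. Hence a CNF formula $F$ whose clauses have $r_1,\ldots,r_m$ literals always has an assignment satisfying at least
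$$\asat(F)=\sum_{j=1}^m(1-2^{-r_j})$$
clauses. We study how hard it is to do better. Following the approach of parameterizing above a guarantee, due to Mahajan and Raman \cite{MR99}, we take the amount of improvement as the parameter. Write $\sat(F)$ for the largest number of clauses of $F$ that can be satisfied together.

\begin{quote}
\textsc{MaxSat-AA}\\ \nopagebreak
\emph{Instance:} A CNF formula $F$ with $n$ variables and $m$ clauses, and an integer $k\ge0$.\\
\emph{Parameter:} $k$.\\
\emph{Question:} Is $\sat(F)\ge\asat(F)+k$?
\end{quote}
Its restriction to formulas with at most $r(n)$ literals per clause is \MrSAA{}.

For constant $r$, Alon {\em et al.} \cite{AGKSY} showed that the problem is fixed-parameter tractable. Later improvements \cite{CGJKR,KW,CFG} went through \MLAA{}, the analogous problem for linear equations over $\F_2$, which is defined in Section \ref{sec:pos}. The best of them, by Crowston {\em et al.} \cite{CFG}, reduces an instance with clause size $r$ to a system in fewer than $kr2^r$ variables. The same paper solves \MLAA{} in time $2^{O(k\log k)}$ times a polynomial and gives it a kernel with $O(k^2\log k)$ variables. We know of no later improvement of these bounds; see \cite{GY} for a survey.

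Crowston, Gutin, Jones, Raman and Saurabh \cite{CGJRS} let the clause size grow. They proved that \MrSAA{} is in XP for $r(n)\le\log\log n-\log\log\log n$, and is fixed-parameter tractable when a further unbounded term is subtracted. In the other direction, they proved that the case $k=2$ is NP-complete for $r(n)=\lceil\log n\rceil$, and that under the exponential time hypothesis (ETH) it has no polynomial-time algorithm for $r(n)\ge\log\log n+\omega(1)$. Closing the gap between their bounds is the first open problem of their paper.

The term $\log\log\log n$ comes from the factor $r$ in $kr2^r$. A better count of the relevant variables cannot remove it: $k2^r-1$ clauses of size $r$ on disjoint sets of variables form a {\sc No}-instance in which every variable matters.

\medskip
{\bf New Results.} We remove the term $\log\log\log n$. Theorem \ref{thm:main} states that \MrSAA{} is in XP for $r(n)\le\log\log n+O(1)$ and is fixed-parameter tractable for $r(n)\le\log\log n-\omega(1)$. Thus the XP range now meets the lower bound of \cite{CGJRS}, and the whole XP range of \cite{CGJRS} is fixed-parameter tractable. The theorem follows from a single-exponential algorithm for \MLAA{} (Theorems \ref{thm:rand} and \ref{thm:lin}). The same method gives \MLAA{} a kernel with $O(k)$ variables (Theorem \ref{thm:kernel}). These results are proved in Section \ref{sec:pos} and use no complexity assumption.

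The idea is to count optimal assignments instead of variables. If $\sat(F)-\asat(F)\le k$, then every optimal assignment lies in an affine subspace of $\F_2^n$ of codimension at most $k2^r$ that consists of optimal assignments. A small explicit set of assignments meets all such subspaces.

Our argument builds on Algorithm $\cal H$ of \cite{CGJKR}, which satisfies one equation at a time and eliminates a variable. It also builds on the search tree of \cite{CFG}, which runs that algorithm to depth $2k$ with $n$ branches at each node. What we add is that a factor of $2$ per level is enough. Fixing parities until a function becomes constant is also a known technique for Boolean functions of small spectral norm \cite{STV,TWXZ}. The tools used for derandomization come from \cite{GUV,AGHP}.

Section \ref{sec:neg} examines whether the ranges can be extended. We generalize the reduction of \cite{CGJRS} to show that $k$ can always be halved at the price of one more literal per clause. It follows that an extension of either range would make {\sc Max-$d$-Sat-AA} subexponential in $k$ for every fixed $d$. Under ETH, the assumption made in \cite{CGJRS}, both ranges are therefore best possible.

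The status of that assumption has changed. In October 2026, OpenAI \cite{OAI} and Anthropic announced algorithms that solve {\sc 3-Sat} with $M$ clauses in time $2^{O(M/\sqrt{\log M})}$, which refutes ETH; see \cite{KPSXZ,Maj} for accounts of both. We do not use these algorithms, and we state our hardness results as implications that hold regardless. If the announcements are correct, the true threshold may lie above $\log\log n+O(1)$, and we do not determine whether it does. Under the weaker Satisfiability Hypothesis it is $(1+o(1))\log\log n$. We return to this question in Section \ref{sec:disc}.

\medskip
{\bf Basics on Parameterized Complexity.} A problem with instances $(I,k)$ is {\em fixed-parameter tractable} if it can be solved in time $g(k)|I|^{O(1)}$ for some function $g$. It is in XP if it can be solved in time $|I|^{O(g(k))}$. A {\em kernel} is an equivalent instance, computed in polynomial time, whose size and parameter are bounded by a function of $k$.

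ETH asserts that for some $\delta>0$, {\sc 3-Sat} on $n$ variables cannot be solved in time $O(2^{\delta n})$. By the sparsification lemma \cite{IPZ}, replacing $n$ by the number $M$ of clauses gives an equivalent assertion. The {\em Satisfiability Hypothesis} of Stearns and Hunt \cite{SH} implies that there is no $\delta>0$ for which {\sc 3-Sat} can be solved in time $2^{O(M^{1-\delta})}$, and we use it in this form. It is consistent with the announced algorithms \cite{MIT}.

Logarithms are to base 2, and $[n]=\{1,\ldots,n\}$. The symbol $\omega(1)$ denotes any function of $n$ tending to infinity, and bounds on $r(n)$ need hold only for large $n$. Clauses are nonempty and contain no variable twice. A formula may contain several copies of a clause.

\section{Hardness Results}\label{sec:neg}

Let $\mu(F)=m-\asat(F)$ be the average number of falsified clauses. Then $(F,k)$ is a {\sc Yes}-instance exactly when some assignment falsifies at most $\lfloor\mu(F)\rfloor-k$ clauses. In particular, the answer is {\sc Yes} if $k=0$ and {\sc No} if $k>\mu(F)$, and
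\begin{equation}\label{eq:sat}
F\mbox{ is satisfiable}\iff (F,\lfloor\mu(F)\rfloor)\mbox{ is a {\sc Yes}-instance.}
\end{equation}

We use two devices from \cite{CGJRS}. The first is {\em padding}: adding a new variable $z$ with the clauses $(z)$ and $(\bar z)$ raises both $\sat$ and $\asat$ by one, so it preserves the answer. The second is to lengthen clauses by literals whose values are forced. The next lemma applies this to an arbitrary instance.

\begin{lemma}\label{lem:trade}
Let $(F,k)$ be an instance of {\sc MaxSat-AA} with clauses of size at most $d$ and $1\le k\le\mu(F)$, and let $\ell\ge0$ be an integer. In time polynomial in $|F|$ and $\ell$ we can construct an equivalent instance $(F',\lceil k/2^\ell\rceil)$ with clauses of size at most $d+\ell$.
\end{lemma}
\begin{proof}
Put $D=\lfloor\mu(F)\rfloor-k\ge0$ and take new variables $y_1,\ldots,y_\ell$. The formula $F'$ consists of
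\begin{itemize}
\item the clause $c\vee\bar y_1\vee\cdots\vee\bar y_\ell$ for each clause $c$ of $F$, and
\item $D+1$ copies of $\bar y_1\vee\cdots\vee\bar y_{i-1}\vee y_i$ for each $i\in[\ell]$.
\end{itemize}
If all the $y_i$ are true, an assignment falsifies equally many clauses of $F'$ and of $F$. Otherwise it falsifies exactly $D+1$ clauses of $F'$, namely the copies that belong to the first false $y_i$. So $F'$ has an assignment falsifying at most $D$ clauses if and only if $F$ has one. Moreover,
$$\mu(F')=D+1+2^{-\ell}(\mu(F)-D-1).$$
Since $k-1\le\mu(F)-D-1<k$, we get
$$\lfloor\mu(F')\rfloor=D+1+\lfloor(k-1)/2^\ell\rfloor=D+\lceil k/2^\ell\rceil.$$
Thus both instances ask for an assignment falsifying at most $D$ clauses.
\end{proof}

\begin{theorem}\label{thm:limit}
Suppose that \MrSAA{} is either
\begin{itemize}
\item[(a)] fixed-parameter tractable for some $r(n)\ge\log\log n-O(1)$, or
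\item[(b)] solvable in polynomial time for $k=1$ and some $r(n)\ge\log\log n+\omega(1)$.
\end{itemize}
Then, for all fixed $d$ and $\delta>0$, {\sc Max-$d$-Sat-AA} can be solved in time $2^{\delta k}|F|^{O(1)}$. In particular, ETH is false.
\end{theorem}
\begin{proof}
Fix $d$ and a rational $\gamma>0$, and let $(F,k)$ be an instance of {\sc Max-$d$-Sat-AA} with $k\le\mu(F)$. Bounded values of $k$ can be handled in polynomial time \cite{AGKSY}, so assume that $k$ is large. Apply Lemma \ref{lem:trade} with the value of $\ell$ given below, and pad the result with $2^{\lceil\gamma k\rceil}$ variables. The total number $n$ of variables then satisfies $\log\log n\ge\log(\gamma k)$.

In case (a), let $c$ be an integer with $r(n)\ge\log\log n-c$, and take $\ell=\lfloor\log(\gamma k)\rfloor-c-d$. The new clauses have size at most $r(n)$. The new parameter is at most the constant $\lceil2^{c+d+1}/\gamma\rceil$.

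In case (b), take $\ell=\lceil\log k\rceil$. The new parameter is $1$. The new clauses have size at most $d+1+\log k$, which is at most $r(n)$ because $k$ is large.

In both cases the assumed algorithm decides the instance in time $O((2^{\gamma k}|F|)^b)$, where $b$ does not depend on $\gamma$. It remains to choose $\gamma\le\delta/b$. The statement about ETH follows from (\ref{eq:sat}), since $\mu(F)\le M$ for a formula with $M$ clauses.
\end{proof}

Longer clauses give stronger consequences, already for the smallest nontrivial value of the parameter.

\begin{theorem}\label{thm:one}
Fix $\ep>0$ and consider \MrSAA{} with $k=1$.
\begin{itemize}
\item[(i)] It is NP-hard if $r(n)\ge\ep\log n$.
\item[(ii)] Under the Satisfiability Hypothesis, it has no polynomial-time algorithm if $r(n)\ge(1+\ep)\log\log n$.
\item[(iii)] If it has a polynomial-time algorithm for some $r(n)\ge\log\log n+\frac12\log\log\log n+\omega(1)$, then {\sc 3-Sat} with $M$ clauses can be solved in time $O(2^{\delta M/\sqrt{\log M}})$ for every $\delta>0$.
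\end{itemize}
\end{theorem}
\begin{proof}
We may take $\ep$ to be rational. Let $F$ be a 3-CNF formula with $M$ clauses, where $M$ is large. If $\mu(F)<1$, then $F$ is satisfiable. Otherwise use (\ref{eq:sat}), apply Lemma \ref{lem:trade} with $\ell=\lceil\log M\rceil$, and pad with $2^t$ variables. In time polynomial in $M$ and $2^t$ we obtain an equivalent instance with parameter $1$, with $n\ge2^t$ variables, and with clauses of size at most $\log M+4$. In the three parts take, respectively,
$$t=\lceil(\log M+4)/\ep\rceil,\qquad t=\lceil(16M)^{1/(1+\ep)}\rceil,\qquad t=\lceil\gamma M/\sqrt{\log M}\rceil,$$
where $\gamma>0$ is an arbitrarily small constant. Each time $r(n)\ge\log M+4$; in part (iii) this holds because $\log t+\frac12\log\log t\ge\log M-O(1)$. In part (i) the reduction takes polynomial time. In the other parts, a polynomial-time algorithm would decide $F$ in time $2^{O(t)}$.
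\end{proof}

\section{Algorithmic Results}\label{sec:pos}

We derive the main result, Theorem \ref{thm:main}, from an algorithm for the following problem.

\begin{quote}
\MLAA{}\\ \nopagebreak
\emph{Instance:} A system $S$ of equations $a_j\cdot x=b_j$, $j\in[m]$, with $a_j\in\F_2^n\setminus\{0\}$, $b_j\in\F_2$ and positive integral weights $w_j$, and an integer $k\ge0$.\\
\emph{Parameter:} $k$.\\
\emph{Question:} Does some $x\in\F_2^n$ satisfy equations of total weight at least $\frac12\sum_jw_j+k$?
\end{quote}

We assume that $m\ge1$. Write $\chi_a(x)=(-1)^{a\cdot x}$ and $c_j=(-1)^{b_j}w_j$. The satisfied weight minus the falsified weight is
\begin{equation}\label{eq:f}
f(x)=\sum_{j=1}^mc_j\chi_{a_j}(x),
\end{equation}
so the question is whether $\max f\ge2k$. Conversely, every sum of this form with nonzero vectors $a_j$ and nonzero integers $c_j$ comes from a system.

For $C\subseteq\F_2^n$, let $f_C$ be the sum of those terms of (\ref{eq:f}) with $a_j\in C$. For a subspace $U$, let $U^\perp=\{v: a\cdot v=0\mbox{ for all }a\in U\}$. On a coset of $U^\perp$, the function $\chi_a$ is constant if $a\in U$ and has average zero otherwise. Hence $f_U(x)$ is the average of $f$ over $x+U^\perp$.

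\begin{lemma}\label{lem:cert}
Let $K\ge0$ be an integer and suppose that $f(x^*)\ge K$. Then there is a subspace $U$ with $\dim U\le K$ and $f_U(x^*)\ge K$.
\end{lemma}
\begin{proof}
Start with $U=\{0\}$, for which $f_U(x^*)=0$. Suppose that $f_U(x^*)<K$. Summing over the cosets $C\ne U$ of $U$, we have
\begin{equation}\label{eq:pos}
\sum_{C\ne U}f_C(x^*)=f(x^*)-f_U(x^*)>0.
\end{equation}
The summands are integers, so $f_C(x^*)\ge1$ for some $C$. Over $\F_2$, the set $U\cup C$ is a subspace. Replacing $U$ by it raises $\dim U$ by one and $f_U(x^*)$ by at least one. At most $K$ such steps are needed.
\end{proof}

Inequality (\ref{eq:pos}) says more: the cosets that are positive at $x^*$ carry most of the weight. This suggests running Algorithm $\cal H$ of \cite{CGJKR} with equations drawn in proportion to their current weights.

\begin{theorem}\label{thm:rand}
There is a randomized algorithm, running in expected polynomial time, whose output $x$ satisfies $f(x)\ge K$ with probability at least $2^{-K}$ for every integer $K$ with $0\le K\le\max f$. Hence \MLAA{} can be solved with one-sided error in time $4^k|S|^{O(1)}$.
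\end{theorem}
\begin{proof}
For a subspace $U$, a coset $C=a+U$ and a vector $v\in U^\perp$, we have
\begin{equation}\label{eq:shift}
f_C(x+v)=\chi_a(v)f_C(x).
\end{equation}
Start with $U=\{0\}$ and $x=0$. While some coset $C\ne U$ has $f_C(x)\ne0$, do the following.
\begin{enumerate}
\item Choose a coset $C=a+U\ne U$ with probability proportional to $|f_C(x)|$.
\item If $f_C(x)<0$, add to $x$ a vector $v\in U^\perp$ with $a\cdot v=1$.
\item Replace $U$ by $U\cup C$.
\end{enumerate}
There are at most $n$ iterations, and each considers at most $m$ cosets. By (\ref{eq:shift}), every iteration raises $f_U(x)$ by $|f_C(x)|\ge1$. At the end $f(x)=f_U(x)$, and we output $x$.

Fix $x^*$ with $f(x^*)\ge K$. Initially $x^*\in x+U^\perp$. Suppose that this still holds and that $f_U(x)<K$. By (\ref{eq:shift}), $f_U(x^*)=f_U(x)$ and $|f_C(x^*)|=|f_C(x)|$ for every coset $C$. So, by (\ref{eq:pos}), there is another iteration, and with probability more than $1/2$ it chooses a coset with $f_C(x^*)>0$. In that event $f_C(x)=f_C(x^*)\ne0$ after Step 2. Then (\ref{eq:shift}) gives $a\cdot(x+x^*)=0$, so $x^*\in x+U^\perp$ holds again after Step 3. After at most $K$ such iterations, $f_U(x)\ge K$.

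For the last statement, put $K=2k$ and make $O(4^k)$ independent runs.
\end{proof}

For a deterministic algorithm we need a short list of linear maps, one of which is injective on the unknown subspace $U$ of Lemma \ref{lem:cert}. Such lists are known as lossless rank condensers; see \cite{GRSZ} for their use in constructing sets that meet all subspaces of a given codimension. We obtain one from the following theorem of Guruswami, Umans and Vadhan. Their construction is linear over $\F_2$ when $q$ and $h$ are powers of two, a fact used, for example, by Cheraghchi and Indyk \cite{CI}.

\begin{proposition}[{\cite[Theorem 3.3]{GUV}}]\label{prop:guv}
Let $h,t$ be positive integers and let $E\in\F_q[Y]$ be irreducible of degree $n$. For $y\in\F_q$ and $p\in\F_q[Y]$ of degree less than $n$, put
$$\Gamma_y(p)=\bigl((p^{h^i}\bmod E)(y)\bigr)_{i=0}^{t-1}\in\F_q^t.$$
Then every set $X$ of at most $h^t$ such polynomials satisfies
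$$\sum_{y\in\F_q}|\Gamma_y(X)|\ge\bigl(q-(n-1)(h-1)t\bigr)|X|.$$
\end{proposition}

Injectivity on $U$ is not quite enough, since the terms of $f$ outside $U$ must also average to zero. We arrange this with one more polynomial evaluation, as in the powering construction of Alon {\em et al.} \cite{AGHP}.

\begin{lemma}\label{lem:list}
Let $K,u$ be positive integers and put $h=2^u$ and $t=\lceil K/u\rceil$. Let $q$ and $Q$ be the least powers of two with $q\ge2nht$ and $Q>nm$, and put $d=t\log q+\log Q$. In time $(qQ)^{O(1)}$ we can construct a list of $qQ$ matrices in $\F_2^{d\times n}$ with the following property. If $\max f\ge K$, then some matrix $P$ in the list satisfies
\begin{itemize}
\item[(i)] $Pa_j\ne0$ for every $j\in[m]$, and
\item[(ii)] $f(P^Tz)\ge K$ for some $z\in\F_2^d$.
\end{itemize}
\end{lemma}
\begin{proof}
Construct the fields $\F_q$ and $\F_Q$ and an irreducible polynomial $E\in\F_q[Y]$ of degree $n$. In characteristic two this takes deterministic polynomial time \cite{Shoup}. For $v\in\F_2^n$ let $p_v=\sum_{i=1}^nv_iY^{i-1}$, which we may regard as a polynomial over either field. For $y\in\F_q$ and $\alpha\in\F_Q$ define
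$$A_yv=\Gamma_y(p_v),\qquad P_{y,\alpha}v=(A_yv,\ p_v(\alpha))\in\F_q^t\times\F_Q\cong\F_2^d.$$
These maps are $\F_2$-linear because $h$ is a power of two. The list consists of the matrices of all the maps $P_{y,\alpha}$.

Suppose that $f(x^*)\ge K$, and let $U$ be given by Lemma \ref{lem:cert}. As $|U|\le2^K\le h^t$, Proposition \ref{prop:guv} gives $\sum_y|A_yU|>q|U|/2$. So $|A_yU|>|U|/2$ for some $y$. Being linear, this map $A_y$ is injective on $U$.

It follows that each coset $a_j+U$ contains at most one vector of $\ker A_y$. Let $B$ be the set of nonzero vectors arising in this way. Then $|B|\le m$, and for each $v\in B$ the polynomial $p_v$ has fewer than $n$ roots in $\F_Q$. Since $Q>nm$, some $\alpha\in\F_Q$ is a root of none of them. Put $P=P_{y,\alpha}$.

The kernel of $P$ contains no nonzero vector of $U$ or of any coset $a_j+U$. This proves (i). It also shows that $Pa_j\in PU$ only if $a_j\in U$. Now consider
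$$Z=\{z\in\F_2^d:\ z\cdot Pa=x^*\cdot a\mbox{ for all }a\in U\}.$$
As $P$ is injective on $U$, the set $Z$ is nonempty, and so it is a coset of $(PU)^\perp$. We have $\chi_{a_j}(P^Tz)=(-1)^{z\cdot Pa_j}$. If $a_j\in U$, this equals $\chi_{a_j}(x^*)$ throughout $Z$. If $a_j\notin U$, then $Pa_j\notin PU$, so it has average zero on $Z$. Therefore the average of $f(P^Tz)$ over $z\in Z$ is $f_U(x^*)\ge K$, which proves (ii).
\end{proof}

In both applications of the lemma we put $\lambda=\lceil\log(4nK)\rceil$. Since $q<4nht$ and $t\le K$, we have
\begin{equation}\label{eq:q}
\log q\le u+\lambda.
\end{equation}

\begin{theorem}\label{thm:lin}
For $k\ge1$, \MLAA{} can be solved deterministically in time $2^{K+O(\sqrt{K\log K})}|S|^{O(1)}$, where $K=2k$.
\end{theorem}
\begin{proof}
In polynomial time, the kernelization of \cite{CFG} either solves the instance or returns an equivalent one with the same parameter, at most $m$ equations and $O(k^2\log k)$ variables. So we may assume that $\lambda=O(\log K)$.

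Apply Lemma \ref{lem:list} with $u=\lceil\sqrt{K\lambda}\rceil$. Evaluate $f(P^Tz)$ for all $P$ in the list and all $z\in\F_2^d$, and answer {\sc Yes} if and only if some value is at least $K$. This is correct by part (ii) of the lemma. The number of evaluations is $qQ2^d=q^{t+1}Q^2$. Here $Q\le2nm$, and by (\ref{eq:q}),
$$(t+1)\log q\le(K/u+2)(u+\lambda)=K+O(\sqrt{K\log K}).$$
Constructing the list takes time $2^{O(\sqrt{K\log K})}|S|^{O(1)}$.
\end{proof}

A different choice of $u$ makes the list polynomially long, and this gives a kernel.

\begin{theorem}\label{thm:kernel}
\MLAA{} has a kernel with $O(k)$ variables and parameter $2^{O(k)}$.
\end{theorem}
\begin{proof}
Let $K=2k\ge2$. Collect like terms in (\ref{eq:f}), so that the $a_j$ are distinct. If no term remains, the answer is {\sc No}. If some $|c_j|\ge K$, the answer is {\sc Yes}, because $f$ has average $|c_j|$ on the solutions of equation $j$. Assume that neither case occurs. If $n\le K$, the instance is already a kernel. If $nm\ge2^K$, then Theorem \ref{thm:lin} solves it in polynomial time.

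In the remaining case apply Lemma \ref{lem:list} with $u=\lambda$. Since $K<n$ and $nm<2^K$, inequality (\ref{eq:q}) shows that $qQ=2^s$ is polynomial in $nm$, that $s=O(K)$, and that $d\le2K+2\lambda+\log Q=O(K)$. Index the matrices as $P_\sigma$, $\sigma\in\F_2^s$. Put $g_\sigma(z)=f(P_\sigma^Tz)$ if $P_\sigma$ satisfies condition (i) of the lemma, and $g_\sigma=0$ otherwise. For $z\in\F_2^d$ and $\tau\in\F_2^s$ define
$$g(z,\tau)=2^sg_\tau(z)=\sum_{\sigma,b\in\F_2^s}\chi_b(\sigma)\chi_b(\tau)g_\sigma(z).$$
The right-hand side can be expanded in polynomial time. It has integer coefficients and no constant term, so it describes a system in $d+s=O(k)$ variables with weights bounded by a function of $k$. By the lemma, $\max g\ge2^sK$ if and only if $\max f\ge K$. We output this system with parameter $2^sk$.
\end{proof}

We now return to formulas. The following translation is known \cite{AGKSY,CGJRS}, and we include its short proof. We identify {\sc true} with $1\in\F_2$, and write $\sat(F,x)$ for the number of clauses satisfied by $x$.

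\begin{lemma}\label{lem:trans}
Let $F$ have clauses of size at most $r$. In time $2^{O(r)}|F|^{O(1)}$ we can write $2^r(\sat(F,x)-\asat(F))$ in the form (\ref{eq:f}), with integer coefficients and at most $2^rm$ terms.
\end{lemma}
\begin{proof}
Let $I_j$ be the set of indices of the variables in clause $j$. Let $e_{ij}=1$ if $x_i$ occurs positively there, and $e_{ij}=-1$ if it occurs negatively. The product $\prod_{i\in I_j}(1+e_{ij}(-1)^{x_i})$ is $2^{r_j}$ if $x$ falsifies the clause and is $0$ otherwise. Therefore
$$2^r(\sat(F,x)-\asat(F))=\sum_{j=1}^m2^{r-r_j}\Bigl(1-\prod_{i\in I_j}\bigl(1+e_{ij}(-1)^{x_i}\bigr)\Bigr).$$
When the products are expanded, the constant terms cancel.
\end{proof}

This gives the structural fact mentioned in the introduction.

\begin{corollary}\label{cor:dense}
Let $F$ have clauses of size at most $r$. Every optimal assignment lies in an affine subspace of codimension at most $2^r(\sat(F)-\asat(F))$ in which all assignments are optimal.
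\end{corollary}
\begin{proof}
Let $f$ be given by Lemma \ref{lem:trans}, let $x^*$ be optimal, and apply Lemma \ref{lem:cert} with $K=\max f$. The average of $f$ over $x^*+U^\perp$ is at least $\max f$, so $f$ equals its maximum throughout this set.
\end{proof}

The factor $2^r$ is best possible for every $r$. Take the clauses $\bar y_1\vee\cdots\vee\bar y_{i-1}\vee y_i$ for $i\in[r-1]$, and $\bar y_1\vee\cdots\vee\bar y_{r-1}\vee x_j$ for $j\in[M]$. This formula has $M+r-1$ variables and a unique optimal assignment, while $2^r(\sat(F)-\asat(F))=M+2^r-2$. The ratio of the two numbers tends to $1$ as $M$ grows.

\begin{theorem}\label{thm:main}
An instance $(F,k)$ of {\sc MaxSat-AA} with $k\ge1$ and largest clause size $r$ can be solved deterministically in time
$$2^{K+O(\sqrt{K\log K})}|F|^{O(1)},\qquad\mbox{where }K=k2^r.$$
Consequently, \MrSAA{} is
\begin{itemize}
\item[(i)] in XP for $r(n)\le\log\log n+O(1)$, and
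\item[(ii)] fixed-parameter tractable for $r(n)\le\log\log n-\omega(1)$.
\end{itemize}
\end{theorem}
\begin{proof}
Lemma \ref{lem:trans} gives an equivalent instance of \MLAA{} with parameter $K/2$. As $2^r\le K$, it is computed in time $(K|F|)^{O(1)}$. Theorem \ref{thm:lin} now gives the stated running time, which is at most $2^{O(K)}|F|^{O(1)}$.

For (i), we have $K=O(k\log n)$, so the running time is $n^{O(k)}|F|^{O(1)}$.

For (ii), let $r(n)\le\log\log n-\phi(n)$ with $\phi(n)\to\infty$. For each $k$ there is a number $n_0(k)$ such that $K\le k2^{-\phi(n)}\log n\le\log n$ whenever $n\ge n_0(k)$. For these $n$, the running time is bounded by a polynomial that does not depend on $k$. If $n<n_0(k)$, then $r\le n$ gives $K\le k2^{n_0(k)}$, which depends only on $k$.
\end{proof}

The algorithm does not need to know $r(n)$ or $\phi(n)$. Theorem \ref{thm:main} also holds for arbitrary Boolean constraints on at most $r$ variables, given by truth tables and carrying integral weights. Indeed, the Fourier coefficients of such a constraint are multiples of $2^{-r}$, so Lemma \ref{lem:trans} carries over.

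\section{Open Problems}\label{sec:disc}

Can {\sc MaxSat-AA} be solved in time $2^{o(k2^r)}|F|^{O(1)}$ if ETH is false? Such an algorithm would make \MrSAA{} fixed-parameter tractable for $r(n)=\log\log n+O(1)$. We have not been able to prove this. By Theorem \ref{thm:limit}, a necessary first step is a subexponential parameterized algorithm for {\sc Max-$2$-Sat-AA}. Kundu {\em et al.} \cite{KPSXZ} derive such an algorithm for {\sc MaxSat} parameterized above $m/2$ from the announced {\sc 3-Sat} bounds, using a reduction to $O(k)$ clauses. Above the average, a reduced system for {\sc Max-$2$-Sat-AA} has $O(k)$ variables but may have $\Theta(k^2)$ equations, and the announced algorithms are not known to handle dense maximization problems \cite{Maj}.

Two questions concern \MLAA{}. Can it be solved in time $(4-\ep)^k|S|^{O(1)}$ for some $\ep>0$? And does it have a kernel of polynomial size? The second question was raised in \cite{CFG}. Theorem \ref{thm:kernel} does not answer it, since our kernel may have exponentially many equations.

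\begin{thebibliography}{99}

\bibitem{AGHP} N. Alon, O. Goldreich, J. H\aa stad and R. Peralta. Simple constructions of almost $k$-wise independent random variables. {\em Random Structures Algorithms} 3:289--304, 1992.

\bibitem{AGKSY} N. Alon, G. Gutin, E.J. Kim, S. Szeider and A. Yeo. Solving MAX-$r$-SAT above a tight lower bound. {\em Algorithmica} 61:638--655, 2011.

\bibitem{CI} M. Cheraghchi and P. Indyk. Nearly optimal deterministic algorithm for sparse Walsh--Hadamard transform. {\em ACM Trans. Algorithms} 13(3), 2017.

\bibitem{CFG} R. Crowston, M. Fellows, G. Gutin, M. Jones, F. Rosamond, S. Thomass\'e and A. Yeo. Simultaneously satisfying linear equations over $\F_2$: MaxLin2 and Max-$r$-Lin2 parameterized above average. In {\em Proc. FSTTCS 2011}. arXiv:1104.1135.

\bibitem{CGJKR} R. Crowston, G. Gutin, M. Jones, E.J. Kim and I.Z. Ruzsa. Systems of linear equations over $\F_2$ and problems parameterized above average. In {\em Proc. SWAT 2010}. arXiv:1002.0286.

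\bibitem{CGJRS} R. Crowston, G. Gutin, M. Jones, V. Raman and S. Saurabh. Parameterized complexity of MaxSat above average. In {\em Proc. LATIN 2012}. arXiv:1108.4501.

\bibitem{GRSZ} Z. Guo, R. Raj, C. Shangguan and Z. Zhang. Explicit rank extractors and subspace designs via function fields, with applications to strong blocking sets. arXiv:2604.13431, 2026.

\bibitem{GUV} V. Guruswami, C. Umans and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. {\em J. ACM} 56(4), Article 20, 2009.

\bibitem{GY} G. Gutin and A. Yeo. Parameterized constraint satisfaction problems: a survey. {\em Dagstuhl Follow-Ups} 7:179--203, 2017.

\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? {\em J. Comput. Syst. Sci.} 63:512--530, 2001.

\bibitem{KW} E.J. Kim and R. Williams. Improved parameterized algorithms for above average constraint satisfaction. In {\em Proc. IPEC 2011}.

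\bibitem{KPSXZ} M. Kundu, F. Panolan, S. Saurabh, J. Xue and M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{MR99} M. Mahajan and V. Raman. Parameterizing above guaranteed values: MaxSat and MaxCut. {\em J. Algorithms} 31:335--354, 1999.

\bibitem{Maj} R. Majdoddin. Lowered crossover points of Anthropic's subexponential 3-SAT algorithm. arXiv:2610.41622, 2026.

\bibitem{MIT} MIT Hardness Group, J. Brunner, E.D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{OAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026. \url{https://github.com/openai/math}.

\bibitem{Shoup} V. Shoup. New algorithms for finding irreducible polynomials over finite fields. {\em Math. Comp.} 54:435--447, 1990.

\bibitem{STV} A. Shpilka, A. Tal and B.L. Volk. On the structure of Boolean functions with small spectral norm. In {\em Proc. ITCS 2014}.

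\bibitem{SH} R.E. Stearns and H.B. Hunt III. Power indices and easier hard problems. {\em Math. Systems Theory} 23:209--225, 1990.

\bibitem{TWXZ} H.Y. Tsang, C.H. Wong, N. Xie and S. Zhang. Fourier sparsity, spectral norm, and the log-rank conjecture. In {\em Proc. FOCS 2013}.

\end{thebibliography}

\end{document}
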